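# Length-Constrained Spanning and Steiner Trees with $O(\sqrt{\log n})$ Length Slack

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the length-constrained minimum spanning tree problem in general graphs, the smallest length slack known for a polynomial-time polylogarithmic approximation was $O(\log n/\log\log n)$. We give an $O(\log^{3/2+\delta}n)$-approximation with length slack $O(\sqrt{\log n})$, for every fixed $\delta>0$. More generally, we improve the slack in the tradeoff of Hershkowitz and Huang almost quadratically. We also give an algorithm whose approximation ratio and length slack are both $o(\log n)$, improving both guarantees of Marathe et al. (1998). All results hold for Steiner trees and arbitrary edge lengths.

## 1. Introduction

An instance consists of an undirected $n$-vertex graph $G=(V,E)$, nonnegative rational edge weights $w$ and edge lengths $\ell$, a set $K$ of $k\ge2$ terminals, and a bound $h$. Let $T^*$ be a minimum-weight tree that contains $K$ and has $\ell$-diameter at most $h$. We assume it exists and write $\mathrm{OPT}=w(T^*)$.

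An *$(\alpha,\beta)$-approximation* returns a tree containing $K$ with weight at most $\alpha\cdot\mathrm{OPT}$ and diameter at most $\beta h$. The factor $\beta$ is the *length slack*. Length-constrained MST is the case $K=V$. The rooted version, which bounds distances from a given root, reduces to this one at a factor $2$ in the slack.

Logarithms are base $2$. We write $\log^{(0)}x=x$ and $\log^{(j+1)}x=\log\max\{2,\log^{(j)}x\}$.

### Previous results

To our knowledge, the best guarantees in general graphs are the following.

| Ratio | Slack | Time | Source |
|---|---|---|---|
| $O(\log k)$ | $O(\log k)$ | $\mathrm{poly}(n)$ | Marathe et al. [MRS+] |
| $O(1/\epsilon)$ | $O(n^\epsilon/\epsilon)$ | $\mathrm{poly}(n)$ | Kapoor and Sarwat [KS] |
| $O(n^\epsilon/\epsilon)$ | $O(1/\epsilon)$ | $\mathrm{poly}(n)$ | Hershkowitz and Huang [HH1] |
| $O(k^\epsilon/\epsilon^3)$ | $1$ (unit lengths) | $n^{O(1/\epsilon)}$ | Charikar et al. [CCC+], after [KP] |

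The last row is polynomial only for constant $\epsilon$. So the smallest slack known for a polylogarithmic ratio in polynomial time is the $O(\log n/\log\log n)$ of [HH1]. No row makes both factors $o(\log n)$.

Algorithms based on hop-constrained tree embeddings [HHZ, Fil, FZ] handle more general problems, but with at least logarithmic slack. Recent progress concerns planar graphs [HH2, CJ, HHJK], where slack $1+\epsilon$ is possible. In general graphs, ratio $O(\log^{2-\epsilon}n)$ with slack below $2$ is ruled out under standard assumptions [HH2].

### New results

Our algorithms are randomized and succeed with high probability. They run in polynomial time with an absolute constant exponent, so the parameters $s,\epsilon,q$ below may depend on the input.

**Theorem 1.**

(a) *Fix $\delta\in(0,1]$. For every $1\le s\le\sqrt{\log k}$ there is an*
$$\Big(O(s^{1+\delta}\log k),\ O\big(\tfrac{\log k}{s}\big)\Big)\text{-approximation.}$$
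*In particular, there is an $\big(O(\log^{3/2+\delta}k),\,O(\sqrt{\log k})\big)$-approximation.*

(b) *For every $\epsilon\in(0,1/2]$ there is an*
$$\Big(O(k^\epsilon/\epsilon^2),\ O\big(\sqrt{\epsilon^{-1}\log\epsilon^{-1}}\big)\Big)\text{-approximation.}$$

**Theorem 2.** *Let $\kappa=1+\log k/\log^{(2)}n$. For every integer $1\le q\le\log^*n$ there is an $\big(O(\kappa\log^{(q+1)}n),\,O(q\kappa)\big)$-approximation. In particular, $q=2$ and $q=\log^*n$ give*
$$\Big(O\big(\tfrac{\log n\,\log\log\log n}{\log\log n}\big),\,O\big(\tfrac{\log n}{\log\log n}\big)\Big)\quad\text{and}\quad\Big(O\big(\tfrac{\log n}{\log\log n}\big),\,O\big(\tfrac{\log n\,\log^*n}{\log\log n}\big)\Big).$$

Together these improve the tradeoff of [HH1] for every $\epsilon=o(1)$.

- If $\epsilon\ge2\log\log n/\log n$, then $n^{\epsilon/2}\ge1/\epsilon$. Theorem 1(b), applied with $\epsilon/2$, keeps the ratio $O(n^\epsilon/\epsilon)$ and lowers the slack from $O(1/\epsilon)$ to $O(\sqrt{\epsilon^{-1}\log\epsilon^{-1}})$.
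- For smaller $\epsilon$, the ratio and slack of [HH1] are $\Omega(\log n)$ and $\Omega(\log n/\log\log n)$. Theorem 2 with $q=2$ has a smaller ratio and asymptotically no larger slack.

Whether constant slack allows a polylogarithmic ratio in polynomial time remains open.

### Overview and credit

The algorithms of [MRS+, HH1] merge terminals in $L$ rounds and spend length $h$ in each. We view the rounds as $L$ weight scales and group them into $J$ *bands* of $\Delta$ scales.

For each band we build polynomial-size forests of overlapping clusters. If a terminal's path in $T^*$ spends length $\rho$ in a band, a forest simulates that part of the path with length $O(\rho\Delta\log\Delta)$. These values $\rho$ sum to $O(h)$ over all bands, and one linear program chooses them for all terminals.

Consecutive bands are joined by a detour through a terminal, of length $O(h)$. This lets us round the bands separately, so the sizes of their forests add instead of multiplying. The slack is $O(J+\Delta\log\Delta)$, which balances at $O(\sqrt{L\log L})$.

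A second idea lowers the weight. If every terminal is left unconnected with small probability, then the remaining instance is proportionally cheap in expectation. We can therefore repeat the rounding exponentially more often in the next round. The resulting tower growth is reminiscent of the asymmetric $k$-center algorithm of [PV].

We use several known tools. The cluster forests are variants of multi-embeddings and clan embeddings [BM, FL, Fil], built by region growing [AP, Sey]. They are rounded as in [GKR]. Mixing weight and length into one metric is standard [MRS+, HHZ]. Theorem 2 uses Euler-tour charging as in [HH1], color coding [AYZ], and the Dreyfus–Wagner recurrence [DW].

## 2. Preliminaries

For $a,b>0$, call $u,v\in V$ *$(a,b)$-close* if their distance under the edge costs $w(e)/a+\ell(e)/b$ is at most $2$. Two facts are immediate.

- Vertices joined by a path of weight at most $a$ and length at most $b$ are $(a,b)$-close.
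- Between $(a,b)$-close vertices we can compute a path of weight at most $2a$ and length at most $2b$.

We may assume $h>0$; otherwise delete all edges of positive length and set $h=1$. If the zero-weight edges connect all terminals to one terminal within length $h$, we output a shortest-path tree on those edges. Otherwise $\mathrm{OPT}>0$.

We assume that we know a number $W$ with $\mathrm{OPT}\le W\le2\,\mathrm{OPT}$. One of the positive numbers $2^iw(e)$, with $e\in E$ and $0\le i\le\lceil\log n\rceil$, qualifies. We try them all and discard runs in which an LP is infeasible or a required path does not exist. We keep the lightest output that meets the claimed diameter bound.

Any two terminals are $(W,h)$-close. This gives an $(O(1),O(1))$-approximation for bounded $k$, so we assume $k\ge16$.

Our diameter bounds hold with certainty, and we bound the weight in expectation. Markov's inequality and $O(\log n)$ independent runs then give the high-probability statements.

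## 3. From partial covers to trees

Fix an integer $B\ge4$. For a nonempty set $A\subseteq K$ of *active* terminals, put
$$m=|A|,\qquad \varphi=W/\lceil m/B\rceil .$$
We regard $\varphi$ as the price of *opening* a terminal, which keeps it active in the next stage. Given a set $U\subseteq A$ of terminals that still need to be connected, we call the members of $A\setminus U$ *anchors*.

**Definition.** Let $\Gamma,\sigma\ge1$. A *$(B,\Gamma,\sigma)$-routine* takes $A$, $U\subseteq A$ and an integer $c\ge1$. In time polynomial in the input size and $c$, it returns random sets $F\subseteq E$, $N\subseteq A$ (opened) and $U'\subseteq U$ (uncovered) such that:

- **(R1)** every $t\in U\setminus U'$ is within length $\sigma h$ of $(A\setminus U)\cup N$ in $F$;
- **(R2)** $\Pr[t\in U']\le e^{-c}$ for every $t\in U$;
- **(R3)** $\mathbb E\big[w(F)+\varphi|N|\big]\le c\,\gamma(U)$.

Here $\gamma:A\to\mathbb R_{\ge0}$ is a function that **does not depend on $U$ or $c$** and satisfies $\gamma(A)\le\Gamma W$, where $\gamma(U)=\sum_{t\in U}\gamma(t)$. The routine need not know $\gamma$. We call $w(F)+\varphi|N|$ the *price* of the output.

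**Lemma 3.** *Suppose there is a $(B,\Gamma,\sigma)$-routine. Let $q\ge1$ be an integer and put*
$$Q=\big(\lceil\log^{(q)}B\rceil+3\big)\Gamma,\qquad S=\lceil2\log k/\log B\rceil .$$
*If $Q\le\sqrt B$, there is an $(O(SQ),O(Sq\sigma))$-approximation. One run makes $Sq$ calls to the routine, each with $c\le\lceil\log B\rceil$.*

*Proof.* Let $c_i=\lceil\log^{(q+1-i)}B\rceil$ for $1\le i\le q$. Then $c_i\ge1$, $c_{i+1}\le2^{c_i}$ and $c_q=\lceil\log B\rceil$.

A *stage* on $A$ starts with $U_0=A$. In round $i=1,\dots,q$ it calls the routine on $(A,U_{i-1},c_i)$, obtains $(F_i,N_i,U_i)$, and buys $F_i$. The next active set is
$$A'=N_1\cup\dots\cup N_q\cup U_q.$$
By (R1) and induction, every terminal of $A\setminus U_i$ is within length $i\sigma h$ of $N_1\cup\dots\cup N_i$ in the bought edges. So every terminal of $A$ is within length $q\sigma h$ of $A'$. In particular, $A'\neq\emptyset$.

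By (R2), $\Pr[t\in U_i]\le e^{-(c_1+\dots+c_i)}$. The same function $\gamma$ applies throughout the stage. Hence for $i\ge1$ the expected price of round $i+1$ is at most
$$c_{i+1}\,\mathbb E[\gamma(U_i)]\le c_{i+1}e^{-c_i}e^{-(i-1)}\,\Gamma W\le e^{-(i-1)}\,\Gamma W .$$
The stage therefore has expected price at most $(c_1+2)\Gamma W\le QW$. Also,
$$\mathbb E|A'|\le\frac{(c_1+2)\Gamma W}{\varphi}+me^{-c_q}\le Q\Big(1+\frac mB\Big)\le Q+\frac m{\sqrt B}.$$

Run $S$ stages starting from $K$. Since $\sqrt B\ge2$, the final active set has expected size at most $2Q+kB^{-S/2}\le2Q+1$. Choose one of its members $r$, and join each other member to $r$ by a path of weight at most $2W$ and length at most $2h$.

The bought edges have expected weight $O(SQW)$, and they connect every terminal to $r$ within length $(Sq\sigma+2)h$. Return a shortest-path tree from $r$ to $K$ in these edges, with respect to $\ell$. ∎

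## 4. Two tools

Fix an integer $\Delta\ge1$ and put $D=2\lceil\log\Delta\rceil+2$.

**Lemma 4 (covering cliques).** *Let $H$ be a graph on $V$ and let $\emptyset\ne C\subseteq V$. In time $\mathrm{poly}(n,\Delta)$ one can find a family $\mathcal C$ of nonempty subsets of $C$ such that:*

1. *every clique of $H$ contained in $C$ is contained in a member of $\mathcal C$;*
2. *any two vertices in the same member are at distance at most $D$ in $H$;*
3. $\sum_{C'\in\mathcal C}|C'|^2\le n^{1/\Delta}|C|^2$.

*Proof.* Start with $Z=C$. While $Z\neq\emptyset$, choose $v\in Z$ and let $\Lambda_\tau$ be the ball of radius $\tau$ about $v$ in $H[Z]$. Take the least integer $\tau\ge0$ with
$$|\Lambda_{\tau+1}|^2\le n^{1/\Delta}\,|C|\,|\Lambda_\tau|.\tag{1}$$
Add $\Lambda_{\tau+1}$ to $\mathcal C$ and delete $\Lambda_\tau$ from $Z$.

Consider the first deletion that meets a given clique. At that time the whole clique lies in $Z$, so it lies in $\Lambda_{\tau+1}$. This proves property 1. The deleted sets partition $C$, so summing (1) proves property 3.

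For property 2, let $g_\tau=\log(|C|/|\Lambda_\tau|)$, which lies in $[0,\log n]$. If (1) fails at $\tau$, then
$$2g_{\tau+1}<g_\tau-(\log n)/\Delta.$$
So a failure requires $g_\tau>(\log n)/\Delta$ and implies $g_{\tau+1}<g_\tau/2$. The chosen $\tau$ is therefore at most $\lceil\log\Delta\rceil$, and $\Lambda_{\tau+1}$ has diameter at most $D$. ∎

The next lemma is the rounding of Garg, Konjevod and Ravi [GKR], with its standard second-moment analysis (see also [Rot]).

**Lemma 5 (rounding on a forest).** *Consider a rooted forest in which every root-to-leaf path has at most $\Delta$ nodes. Let $x_u\in[0,1]$ be node values with $x_u\le x_{\mathrm{parent}(u)}$. Independently select each root $u$ with probability $x_u$, and each child $u$ of a selected node with probability $x_u/x_{\mathrm{parent}(u)}$.*

*Let $g_z\ge0$ be leaf values with total $\mu\ge1/2$. Suppose that for every node $u$, the total $g(u)$ over the leaves in its subtree is at most $x_u$. Then with probability at least $1/(2\Delta+1)$, some leaf $z$ with $g_z>0$ is selected.*

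*Proof.* Let $X$ be the sum of $g_z/x_z$ over the selected leaves with $g_z>0$. Then $\mathbb EX=\mu$. Leaves in different trees are selected independently. Leaves $z,z'$ with lowest common ancestor $u$ are both selected with probability $x_zx_{z'}/x_u$. Hence
$$\mathbb EX^2\le\mu^2+\sum_{u:\,g(u)>0}\frac{g(u)^2}{x_u}\le\mu^2+\sum_ug(u)\le\mu^2+\Delta\mu .$$
Thus $\Pr[X>0]\ge(\mathbb EX)^2/\mathbb EX^2\ge\mu/(\mu+\Delta)\ge1/(2\Delta+1)$. ∎

## 5. The main routine

**Proposition 6.** *Let $J,\lambda\ge2$ be integers of value $O(n)$. Put $\Delta=\lceil J/\log J\rceil$ and $L=J\Delta$. There is a $(B,\Gamma,\sigma)$-routine with*
$$B=\lambda^{L-1},\qquad\Gamma=O(\lambda JL\log^2J),\qquad\sigma=O(J).$$

This section proves the proposition. Fix an input $(A,U,c)$. With $D$ as in Section 4, we have $D=O(\log J)$ and $D\Delta=O(J)$.

There are *levels* $i=1,\dots,L$, with weight scales $a_i=\varphi/\lambda^{i-1}$. Note that
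$$a_1=\varphi\le W,\qquad a_L=\varphi/B\le W/m.$$
For $j=1,\dots,J$, *band* $j$ consists of the levels from $i_j^-=(j-1)\Delta+1$ to $i_j^+=j\Delta$. The set of *length classes* is
$$\mathcal R=\{h/2^b:\ b=0,1,\dots,\lceil\log J\rceil\}.$$

### 5.1 Cluster forests

For a level $i$ and a class $\rho\in\mathcal R$, let $H(i,\rho)$ be the graph on $V$ whose edges are the $(2a_i,2\rho)$-close pairs.

For each level $i_0$ and class $\rho$ we build a forest $\mathcal F(i_0,\rho)$. Each node $u$ has a level and a cluster $C(u)\subseteq V$.

- The roots have level $i_0$. Their clusters come from Lemma 4 applied to $H(i_0,\rho)$ and $V$.
- A node $u$ of level $i$ is a leaf if $i$ is the last level of its band. Otherwise its children have level $i+1$, and their clusters come from Lemma 4 applied to $H(i+1,\rho)$ and $C(u)$.

Each forest has at most $\Delta$ levels. By Lemma 4(3), the squared cluster sizes on any one level sum to at most $(n^{1/\Delta})^\Delta n^2=n^3$. So each forest has at most $\Delta n^3$ nodes.

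We work with the disjoint union of these $L|\mathcal R|$ forests. For a node $u$, let $a(u)$ be the scale of its level and $\rho(u)$ the class of its forest. Fix an arbitrary *site* $v(u)\in C(u)$. Lemma 4(2) gives the following.

> **(W1)** Any two vertices of $C(u)$ are joined in $G$ by a computable walk of weight at most $4Da(u)$ and length at most $4D\rho(u)$.

### 5.2 The linear program

For $t\in U$, define the *entry level* $\eta(t)$ as the largest $i\in\{1,\dots,L\}$ such that either $i=1$ or $t$ is $(2a_{i-1},h)$-close to an anchor. Let $b(t)$ be the band containing $\eta(t)$. Terminal $t$ will use the bands $b(t),\dots,J$.

A leaf $z$ in a band $j\ge b(t)$ is *eligible for $t$* if:

- **(E1)** the root above $z$ has level at most $\max\{\eta(t),i_j^-\}$; and
- **(E2)** $C(z)$ contains a vertex that is $(a(z),h)$-close to $t$.

By (E1), that root has level at most $\eta(t)$ when $j=b(t)$, and level exactly $i_j^-$ when $j>b(t)$. Since clusters are nested, (E2) and (W1) give the following.

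> **(W2)** If $z$ is eligible for $t$, and $u$ is $z$ or an ancestor of $z$, then $t$ and $v(u)$ are joined by a computable walk of weight at most $6Da(u)$ and length at most $2h+4D\rho(z)$.

The LP has a variable $x_u\in[0,1]$ for each node $u$. It has a variable $f_{t,z}\ge0$ for each $t\in U$ and each leaf $z$ eligible for $t$. Sums over $z$ range over these eligible leaves.

$$
\begin{aligned}
\text{minimize}\quad&\textstyle\sum_u a(u)\,x_u\\
\text{subject to}\quad
&x_u\le x_{\mathrm{parent}(u)}&&\text{for every non-root }u,\\
&\textstyle\sum_{z\text{ in band }j}f_{t,z}=1&&\text{for }t\in U,\ b(t)\le j\le J,\\
&\textstyle\sum_{z\text{ in the subtree of }u}f_{t,z}\le x_u&&\text{for }t\in U\text{ and every node }u,\\
&\textstyle\sum_z\rho(z)f_{t,z}\le3h&&\text{for }t\in U.
\end{aligned}
$$

The LP has polynomial size. Only the last constraint couples different bands.

**Lemma 7.** *There is a function $\gamma_0:A\to\mathbb R_{\ge0}$, independent of $U$, with $\gamma_0(A)\le3LW$ and $\gamma_0(t)\ge a_L$ for all $t\in A$, such that for every $U\subseteq A$ the LP is feasible and has value at most $|\mathcal R|\,\gamma_0(U)$.*

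*Proof.* Root $T^*$ at any vertex $r$. We count a vertex as its own ancestor.

*Step 1: a hierarchy in $T^*$.* For every $a>0$ there is a set $Z_a\subseteq V(T^*)$ with $|Z_a|\le W/a$ such that every vertex is within weight $a$ of its nearest ancestor in $Z_a\cup\{r\}$.

To see this, let $\omega(v)$ be the weight of the path from $r$ to $v$, and choose $\theta\in[0,a)$ uniformly. Put $v\ne r$ in $Z_a$ if the interval $(\omega(\mathrm{parent}(v)),\omega(v)]$ meets $\theta+a\mathbb Z$. The expected size of $Z_a$ is at most $W/a$, so some $\theta$ achieves this bound. If $y$ is the nearest ancestor of $v$ in $Z_a\cup\{r\}$, then $(\omega(y),\omega(v)]$ misses $\theta+a\mathbb Z$. Hence $\omega(v)-\omega(y)<a$.

Set $X_i=\{r\}\cup Z_{a_1}\cup\dots\cup Z_{a_i}$ for $i<L$, and $X_L=V(T^*)$. For $i<L$ we have $|X_i|\le1+2W/a_i\le3W/a_i$.

For $t\in A$, let $p_i(t)$ be its nearest ancestor in $X_i$. The path from $p_i(t)$ to $t$ has weight at most $a_i$. The vertices $p_1(t),\dots,p_L(t)=t$ appear in this order on the path from $r$ to $t$, possibly with repetitions.

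Let $\mathcal P_i$ be the partition of $A$ according to the value of $p_i$. The sets $X_i$ are nested, so $\mathcal P_{i+1}$ refines $\mathcal P_i$. The partition $\mathcal P_L$ consists of $m\le W/a_L$ singletons. Thus $|\mathcal P_i|\le3W/a_i$ for every $i$.

For each level $i$ and each part $P\in\mathcal P_i$, put a charge $a_i$ on one fixed member of $P$. Let $\gamma_0(t)$ be the total charge on $t$. Then $\gamma_0$ does not depend on $U$, $\gamma_0(A)\le3LW$, and $\gamma_0(t)\ge a_L$.

*Step 2: length classes.* Let $h_j(t)$ be the length of the path in $T^*$ from $p_{i_j^-}(t)$ to $p_{i_j^+}(t)$. For fixed $t$ these are edge-disjoint subpaths of one path, so $\sum_jh_j(t)\le h$. Let $\rho_j(t)$ be the least member of $\mathcal R$ that is at least $h_j(t)$. Then $\rho_j(t)\le2h_j(t)+h/J$, so
$$\sum_{j=1}^J\rho_j(t)\le3h.\tag{2}$$

*Step 3: mapping parts to nodes.* Call a part *free* if it is contained in $U$. For a level $i$ in band $j$, a free part $P\in\mathcal P_i$ and a class $\rho$, define
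$$Y(i,P,\rho)=\{p_{i_j^+}(t):\ t\in P,\ \rho_j(t)=\rho\}.$$
All $t\in P$ have the same vertex $p_i(t)$. Each member of $Y(i,P,\rho)$ is joined to this vertex by a path of weight at most $a_i$ and length at most $\rho$. Hence $Y(i,P,\rho)$ is a clique of $H(i,\rho)$.

For each nonempty $Y(i,P,\rho)$, in order of increasing $i$, we choose a node $\nu(i,P,\rho)$ of level $i$ and class $\rho$ whose cluster contains it. When $i>1$, let $P'\in\mathcal P_{i-1}$ be the part containing $P$.

- If $i=i_j^-$ or $P'$ is not free, choose a root of $\mathcal F(i,\rho)$.
- Otherwise $Y(i,P,\rho)\subseteq Y(i-1,P',\rho)\subseteq C(\nu(i-1,P',\rho))$. Choose a child of $\nu(i-1,P',\rho)$.

In both cases a suitable node exists by Lemma 4(1).

Set $x=1$ on the chosen nodes and $x=0$ elsewhere. The parent of a chosen node is chosen, so the first constraint holds. A free part of level $i$ gives rise to at most $|\mathcal R|$ chosen nodes, and its charge $a_i$ lies in $U$. So the objective is at most $|\mathcal R|\gamma_0(U)$.

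*Step 4: the variables $f$.* Fix $t\in U$, and let $P_i\in\mathcal P_i$ be the part containing $t$. Let $\eta^*$ be the least $i$ for which $P_i$ is free. It exists because $P_L=\{t\}$. All $P_i$ with $i\ge\eta^*$ are free.

If $\eta^*>1$, then $P_{\eta^*-1}$ contains an anchor. The path in $T^*$ from $t$ to this anchor has weight at most $2a_{\eta^*-1}$ and length at most $h$. So in all cases $\eta^*\le\eta(t)$.

For each band $j\ge b(t)$ we have $i_j^+\ge\eta(t)\ge\eta^*$. Therefore the leaf
$$z_j=\nu\big(i_j^+,P_{i_j^+},\rho_j(t)\big)$$
is defined. Its root has level $\max\{\eta^*,i_j^-\}$, which gives (E1). Its cluster contains $p_{i_j^+}(t)$, which gives (E2).

Set $f_{t,z_j}=1$ for these leaves, and set all other $f_{t,z}$ to $0$. Terminal $t$ uses one leaf in each band $j\ge b(t)$, and all ancestors of that leaf are chosen. So the second and third constraints hold. The last constraint follows from (2). ∎

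### 5.3 Rounding

Let $(x,f)$ be an optimal LP solution. For $t\in U$ and $j\ge b(t)$, put
$$\bar\rho_j(t)=\sum_{z\text{ in band }j}\rho(z)f_{t,z}.$$
Call a leaf $z$ in band $j$ *good for $t$* if it is eligible for $t$ and $\rho(z)\le2\bar\rho_j(t)$. By Markov's inequality, the good leaves in band $j$ carry at least half of the mass $f_{t,\cdot}$ of that band.

Let $R=\lceil(2\Delta+1)(1+\ln J)\rceil$, so $R=O(J)$. Run the selection process of Lemma 5 independently $cR$ times. Call a node *selected* if some run selects it. The parent of a selected node is selected.

A terminal $t\in U$ is *covered* if every band $j\ge b(t)$ contains a selected leaf that is good for $t$. Let $U'$ consist of the other terminals of $U$. Apply Lemma 5 to each band, with $g$ the restriction of $f_{t,\cdot}$ to the good leaves of that band. This gives
$$\Pr[t\in U']\le Je^{-cR/(2\Delta+1)}\le Je^{-c(1+\ln J)}\le e^{-c},$$
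which is (R2).

For each covered $t$ and each $j\ge b(t)$, fix a selected good leaf $z_j(t)$ in band $j$, and let $u_j(t)$ be its root. The last LP constraint gives
$$\sum_{j\ge b(t)}\rho(z_j(t))\le6h.\tag{3}$$

### 5.4 Joining the bands

We form an auxiliary directed multigraph. Its vertices are a source $o$, the selected nodes, and the covered terminals. Each arc carries a walk in $G$, and the length of the arc is the length of that walk. There are four kinds of arcs.

1. **Forest arcs.** Each selected non-root node receives an arc from its parent. The arc carries the walk between their sites given by (W1) for the parent's cluster.
2. **Link arcs.** For covered $t$ and $j>b(t)$, there is an arc $z_{j-1}(t)\to u_j(t)$. Its walk goes from $v(z_{j-1}(t))$ to $t$ and then to $v(u_j(t))$, using (W2) twice.
3. **Entry arcs.** For covered $t$, there is an arc $o\to u$, where $u=u_{b(t)}(t)$. Let $i\le\eta(t)$ be the level of $u$.
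   - If $i\ge2$, then $t$ is $(2a_{\eta(t)-1},h)$-close to an anchor. The walk goes from this anchor to $t$, with weight at most $4a_{\eta(t)-1}\le4a_{i-1}$ and length at most $2h$. It then continues to $v(u)$ by (W2).
   - If $i=1$, the walk goes from $t$ to $v(u)$ by (W2). We say that this arc *opens* $t$.
4. **Terminal arcs.** For covered $t$, there is an arc $z_J(t)\to t$ carrying the walk of (W2).

Compute a shortest-path arborescence from $o$, with respect to length, on the vertices reachable from $o$. Let $F$ be the union of the walks on its arcs, and let $N$ be the set of terminals opened by its arcs. The routine returns $(F,N,U')$.

**Length.** Let $t$ be covered. Consider the directed path that takes $t$'s entry arc, descends from $u_j(t)$ to $z_j(t)$ in each band, uses $t$'s link arcs between bands, and ends with $t$'s terminal arc.

Apart from an initial segment of length at most $2h$ from an anchor, band $j$ contributes two walks of type (W2) and at most $\Delta-1$ forest arcs. By (3), the total length is at most
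$$2h+\sum_{j\ge b(t)}\Big(4h+4D(\Delta+1)\rho(z_j(t))\Big)\le\big(2+4J+24D(\Delta+1)\big)h=O(J)\,h .$$
The path to $t$ in the arborescence is no longer. Its walks concatenate to a walk in $F$ from an anchor or an opened terminal to $t$. This proves (R1) with $\sigma=O(J)$.

**Price.** Define the price of an arc as the weight of its walk, plus $\varphi$ if it opens a terminal. Recall that $a_{i-1}=\lambda a_i$ and $\varphi=a_1$. Arcs into a node of level $i$ have the following prices.

| Arc | Price at most |
|---|---|
| forest arc | $4D\lambda a_i$ |
| link arc (its tail has level $i-1$, by (E1)) | $6D\lambda a_i+6Da_i$ |
| entry arc, $i\ge2$ | $4\lambda a_i+6Da_i$ |
| entry arc, $i=1$ | $a_1+6Da_1$ |

Each bound is at most $10D\lambda a_i$. A terminal arc into $t$ has price at most $6Da_L\le6D\gamma_0(t)$.

The arborescence has at most one arc into each vertex, and a node $u$ is selected with probability at most $cRx_u$. By Lemma 7,
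$$\mathbb E\big[w(F)+\varphi|N|\big]\le10D\lambda\,cR\sum_ua(u)x_u+6D\gamma_0(U)\le c\cdot16D\lambda R|\mathcal R|\,\gamma_0(U).$$
So (R3) holds with $\gamma=16D\lambda R|\mathcal R|\,\gamma_0$ and
$$\Gamma=48D\lambda R|\mathcal R|L=O(\lambda JL\log^2J).$$
This proves Proposition 6. ∎

## 6. Proof of Theorem 1

Apply Lemma 3 with $q=2$ to the routine of Proposition 6. We have $L=\Theta(J^2/\log J)$ and
$$Q=O\big(\lambda JL\log^2J\cdot\log(L\log\lambda)\big).\tag{4}$$
In particular $Q=O(\lambda^2L^3)$, whereas $\sqrt B\ge\lambda^22^{(L-5)/2}$ when $L\ge5$. So there is an absolute constant $J_0$ such that $Q\le\sqrt B$ for all $J\ge J_0$ and all $\lambda\ge2$. For these parameters we obtain an $(O(SQ),O(SJ))$-approximation, where $S=\lceil2\log k/\log B\rceil$.

**Part (a).** Take $J=\max\{J_0,\lceil s\rceil\}$ and $\lambda=\lceil J^{\delta/2}\rceil$. Constants in this part may depend on $\delta$.

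We have $\log B=(L-1)\log\lambda=\Theta(J^2)$. Since $J^2=O(\log k)$, it follows that $S=O(\log k/J^2)$. The slack is therefore $O(\log k/J)=O(\log k/s)$.

By (4), $Q=O(\lambda J^3\log^2J)$. So the ratio is
$$O(\lambda J\log^2J\cdot\log k)=O(s^{1+\delta}\log k).$$

**Part (b).** We may assume $\epsilon\ge1/\log k$, because the claim for smaller $\epsilon$ follows from the claim for $\epsilon=1/\log k$.

Take $\lambda=\lceil k^{\epsilon/2}\rceil$, and let $J\ge J_0$ be the least integer for which $L-1\ge4/\epsilon$. Then $J=O(\sqrt{\epsilon^{-1}\log\epsilon^{-1}})$ and $L=O(1/\epsilon)$. Also $B\ge k^2$, so $S=1$ and the slack is $O(J)$.

Using $\log(L\log\lambda)=O(\lambda\log J)$ in (4), the ratio is
$$O(\lambda^2JL\log^3J)=O\big(k^\epsilon\epsilon^{-3/2}\log^{7/2}(1/\epsilon)\big)=O(k^\epsilon/\epsilon^2).$$

In both parts $L$ and $\log B$ are $O(\log k)$. The forests then have $n^3\,\mathrm{polylog}(n)$ nodes in total, and the running time is polynomial with an absolute constant exponent. ∎

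## 7. Proof of Theorem 2

**Proposition 8.** *For $B=\max\{2^{12},\lceil\log n\rceil\}$ there is a $(B,3,2)$-routine.*

*Proof.* Define positive integer lengths $\ell'(e)=\lfloor n\ell(e)/h\rfloor+1$. A simple path of $\ell$-length at most $h$ has $\ell'$-length at most $2n$. A path of $\ell'$-length at most $2n$ has $\ell$-length at most $2h$.

A *piece* consists of a center $v\in A$, a set $Z\subseteq U$ with $1\le|Z|\le B$, and an edge set $F'$ in which every vertex of $Z$ is within $\ell'$-distance $2n$ of $v$. The piece *covers* $Z$. Its price is $w(F')$ if $v$ is an anchor, and $w(F')+\varphi$ if $v\in U$. Consider the following LP over all pieces $\pi$:
$$\min\Big\{\sum_\pi\mathrm{price}(\pi)\,x_\pi\ :\ \sum_{\pi\text{ covers }t}x_\pi\ge1\ \ (t\in U),\ \ x\ge0\Big\}.\tag{5}$$

*The value of the LP.* List $A$ as $t_1,\dots,t_m$ in a depth-first preorder of $T^*$. Cut the list into $\lceil m/B\rceil$ blocks of at most $B$ consecutive terminals. Set $\gamma(t_i)=\varphi$ if $t_i$ starts a block. Otherwise let $\gamma(t_i)$ be the weight of the path in $T^*$ from $t_{i-1}$ to $t_i$. These paths use each edge at most twice, so
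$$\gamma(A)\le\varphi\lceil m/B\rceil+2W=3W.$$
The function $\gamma$ does not depend on $U$.

Within each block, split $U$ into maximal runs $t_i,\dots,t_{i'}$ of consecutive terminals. Make one piece for each run. Its center is $t_i$ if $t_i$ starts the block, and is the anchor $t_{i-1}$ otherwise. Its edge set is the union of the paths in $T^*$ between consecutive terminals, from the center to $t_{i'}$.

This edge set is a subtree of $T^*$, so the distance requirement holds. The price of the piece is at most $\gamma(t_i)+\dots+\gamma(t_{i'})$. Hence (5) has value at most $\gamma(U)$.

*Solving the LP.* The dual has variables $y_t\ge0$ and a constraint $y(Z)\le\mathrm{price}(\pi)$ for each piece. Given a polynomial-time separation oracle for the dual, the ellipsoid method finds an optimal solution of (5) with polynomial support [GLS]. We now give the oracle.

By [AYZ], one can construct in time $2^{O(B)}\mathrm{poly}(n)$ a family of colorings $\chi:U\to[B]$ such that every set of at most $B$ terminals is colored injectively by some member. Fix one coloring.

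For $v\in V$, nonempty $I\subseteq[B]$ and an integer $0\le d\le2n$, let $M(v,I,d)$ be the minimum of $w(F')-y(Z)$. Here $Z\subseteq U$ ranges over the sets that $\chi$ maps bijectively to $I$, and $F'$ ranges over the edge sets in which all of $Z$ is within $\ell'$-distance $d$ of $v$. An empty minimum is $+\infty$. We claim that $M(v,I,d)$ is the least of:

- $-y_v$, if $v\in U$ and $I=\{\chi(v)\}$;
- $M(v,I',d)+M(v,I\setminus I',d)$, over $\emptyset\ne I'\subsetneq I$;
- $w(vu)+M(u,I,d-\ell'(vu))$, over edges $vu$ with $\ell'(vu)\le d$.

Each option yields a feasible pair $(Z,F')$ of no larger value. Conversely, an optimal $F'$ may be taken to be a shortest-path tree from $v$ to $Z$. If $Z=\{v\}$, the first option applies. If $v\notin Z$ and $v$ has one child, the third applies. In every other case, the tree splits at $v$ into two edge-disjoint trees serving complementary nonempty subsets of $Z$, and the second applies. This proves the claim.

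Each recursive call decreases $|I|$ or $d$, so the table can be computed in time $3^B\,\mathrm{poly}(n)=\mathrm{poly}(n)$. A dual constraint is violated exactly when
$$M(v,I,2n)+\varphi\cdot\mathbf 1[v\in U]<0$$
for some coloring, some $v\in A$ and some $I$. Tracing back the recurrence produces a violated piece.

*Rounding.* Buy each piece independently with probability $\min\{1,cx_\pi\}$. Let $F$ be the union of the bought edge sets, $N$ the set of bought centers that lie in $U$, and $U'$ the set of terminals of $U$ covered by no bought piece.

A covered terminal is within length $2h$ of an anchor or an opened center, which is (R1) with $\sigma=2$. A terminal $t$ is uncovered with probability at most $\exp(-c\sum_{\pi\text{ covers }t}x_\pi)\le e^{-c}$, which is (R2). The expected price is at most $c\gamma(U)$, which is (R3). ∎

Now apply Lemma 3 to this routine. Since $B\ge2^{12}$,
$$Q=3\big(\lceil\log^{(q)}B\rceil+3\big)\le3(\log B+4)\le\sqrt B .$$
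Moreover, $Q=O(\log^{(q+1)}n)$ and $S=O(\kappa)$. The ratio is $O(\kappa\log^{(q+1)}n)$ and the slack is $O(q\kappa)$. This proves Theorem 2. ∎
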